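\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\newcommand{\F}{\mathbf{F}_2}
\newcommand{\N}{\mathbf{Z}_{\geq 0}}
\newcommand{\br}{\mathrm{br}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}

\title{A short proof of Radu's classification of\\ boundary $2$-transitive automorphism groups of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

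\begin{document}
\maketitle

\begin{abstract}
Radu classified the closed automorphism groups of a locally finite tree of valency at least~$6$ that are $2$-transitive on the boundary and locally contain the alternating group. We give a short, self-contained proof of his theorem, including the full list of groups and the determination of their conjugacy classes. We first build two finite alternating groups at adjacent vertices and orient the tree so that both preserve the orientation. We then read off the parameters of the group from the least parity relations that it satisfies on spheres. One induction shows that these relations define the group.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $T$ be the $(d_0,d_1)$-semiregular tree. By the work of Burger and Mozes \cite{BM}, the closed subgroups of $\Aut(T)$ that are $2$-transitive on the boundary $\partial T$ share much of the structure of simple algebraic groups of rank one. For $d_0,d_1\geq 6$, Radu \cite{Radu} determined all those whose local actions contain the alternating groups: they form a countable family, defined by parity conditions on spheres. The purpose of this paper is to prove that classification by a shorter route.

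\subsection*{Main results}

We assume throughout that $d_0,d_1\geq 4$. Write $V=V_0\sqcup V_1$ for the vertex set, where the vertices \textbf{of type $t$}, those of $V_t$, have degree $d_t$. Types are read modulo~$2$, and $\Aut(T)^+$ is the group of type-preserving automorphisms. The sphere and the ball of radius $r$ around $v$ are $S(v,r)$ and $B(v,r)$. For $Y\subseteq\N$ we put $S_Y(v)=\bigcup_{r\in Y}S(v,r)$.

Let $\cH_T$ be the set of closed subgroups of $\Aut(T)$ that are $2$-transitive on $\partial T$, and let $\cH_T^+$ consist of those contained in $\Aut(T)^+$. A group $H$ \textbf{locally contains the alternating group} if each vertex stabilizer $H(v)$ induces at least $\Alt(S(v,1))$ on $S(v,1)$. The intersection of the closed cocompact normal subgroups of $H$ is denoted by $H^{(\infty)}$.

Fix a \textbf{legal coloring} $i$, that is, a map on $V$ which restricts to a bijection $S(v,1)\to\{1,\dots,d_t\}$ for each $v\in V_t$. The \textbf{sign} $s_g(v)\in\F$ of $g\in\Aut(T)$ at $v$ is the parity of the permutation $i\circ g\circ (i|_{S(v,1)})^{-1}$. For a finite set $X\subset V$ we write $s_g(X)=\sum_{v\in X}s_g(v)$. The chain rule gives
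\begin{equation}\label{eq:cocycle}
s_{gh}(X)=s_g(hX)+s_h(X).
\end{equation}
The closed group
\[
A=\{g\in\Aut(T)^+\mid s_g=0\}
\]
is the semiregular version of the universal locally alternating group of \cite{BM}.

\begin{definition*}
Let $Y_0,Y_1$ be finite subsets of $\N$. Put $m_t=\max Y_t$, with $m_t=\infty$ if $Y_t=\varnothing$. Let $G^*(Y_0,Y_1)$ be the set of $g\in\Aut(T)^+$ such that, for each $t$ with $Y_t\neq\varnothing$, the value
\[
\chi_t(g)=s_g(S_{Y_t}(v))
\]
is the same for all $v\in V_{t+m_t}$. Set $\chi_t=0$ if $Y_t=\varnothing$. By \eqref{eq:cocycle}, $G^*(Y_0,Y_1)$ is a closed group and $\chi=(\chi_0,\chi_1)$ is a continuous homomorphism from it to
\[
E(Y_0,Y_1)=\{(e_0,e_1)\in\F^2\mid e_t=0\text{ if }Y_t=\varnothing\}.
\]
For a subgroup $W\leq E(Y_0,Y_1)$, define
\[
G(Y_0,Y_1;W)=\chi^{-1}(W)\qquad\text{and}\qquad G(Y_0,Y_1)=\ker\chi .
\]
The pair $(Y_0,Y_1)$ is \textbf{compatible} if, for both values of $t$, every $y\in Y_t$ with $y\geq m_{1-t}$ satisfies $y\equiv m_t \bmod 2$.
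\end{definition*}

Compatibility is automatic if one of the two sets is empty. We write $\overline W$ for the image of $W$ under the exchange of the two coordinates.

\begin{maintheorem}[Classification, Radu]\label{thm:main}
Let $T$ be the $(d_0,d_1)$-semiregular tree with $d_0,d_1\geq 4$.
\begin{enumerate}[(i)]
\item Let $(Y_0,Y_1)$ and $(Y_0',Y_1')$ be compatible. Then $G(Y_0,Y_1;W)$ and $G(Y_0',Y_1';W')$ are conjugate in $\Aut(T)$ if and only if $(Y_0',Y_1',W')=(Y_0,Y_1,W)$, or $d_0=d_1$ and $(Y_0',Y_1',W')=(Y_1,Y_0,\overline W)$.
\item Assume $d_0,d_1\geq 6$, and let $H\in\cH_T^+$ locally contain the alternating group. After conjugating $H$ in $\Aut(T)^+$, we have
\[
H=G(Y_0,Y_1;W)\qquad\text{and}\qquad H^{(\infty)}=G(Y_0,Y_1)
\]
for some compatible pair $(Y_0,Y_1)$ and some $W$. In particular $[H:H^{(\infty)}]\in\{1,2,4\}$.
\end{enumerate}
\end{maintheorem}

In the notation of \cite{Radu}, $G(Y_0,Y_1)$ is $G^+_{(i)}(Y_0,Y_1)$, and the non-zero subgroups $W$ give the starred groups. Theorem~\ref{thm:main} therefore contains both \cite[Theorem~B]{Radu} and its explicit form \cite[Theorem~B$'$]{Radu}. We also recover \cite[Corollary~C]{Radu}.

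\begin{maincorollary}[Radu]\label{cor:main}
Assume $d_0=d_1\geq 6$, and let $H\in\cH_T\setminus\cH_T^+$ locally contain the alternating group. Then $[H:H^{(\infty)}]\in\{2,4,8\}$, and $H^{(\infty)}$ is conjugate in $\Aut(T)^+$ to some $G(Y,Y)$.
\end{maincorollary}

The groups $G(Y_0,Y_1)$ are moreover abstractly simple \cite[Theorem~A]{Radu}. That is a separate result, which we neither use nor reprove.

\subsection*{Structure of the paper}

A \textbf{branch at $v$} is a connected component of $T\setminus\{v\}$. For a closed group $H\leq\Aut(T)$, let $H^{\br}$ be the closure of the subgroup generated by the elements of $H$ that fix some branch pointwise. It is normal in $H$. As in \cite{Radu}, the proof has two stages. The first occupies Sections~\ref{sec:local} and~\ref{sec:common}.

\begin{maintheorem}\label{thm:common}
Assume $d_0,d_1\geq 6$, and let $H\in\cH_T^+$ locally contain the alternating group. After conjugating $H$ in $\Aut(T)^+$, we have $A\leq H^{\br}$.
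\end{maintheorem}

Radu obtains the corresponding coloring as a limit of colorings of balls, corrected alternately around the two ends of an edge. We instead find a copy of the finite alternating group at each end. An orientation preserved by both copies can then be written down directly.

Section~\ref{sec:examples} introduces the parity relations of a group and proves Theorem~\ref{thm:main}(i). The second stage is carried out in Section~\ref{sec:classification}.

\begin{maintheorem}\label{thm:over}
Assume $d_0,d_1\geq 5$, and let $H\leq\Aut(T)^+$ be closed with $A\leq H^{\br}$. Then $H=G(Y_0,Y_1;W)$ and $H^{\br}=G(Y_0,Y_1)$ for some compatible pair $(Y_0,Y_1)$ and some $W$.
\end{maintheorem}

This is where most of the saving occurs. In \cite[Section~5]{Radu}, a complete system of invariants is attached to $H$, the number of its possible values is bounded case by case, and the bounds are matched with a count of the examples. Here $Y_0$ and $Y_1$ are simply the least relations satisfied by $H$. Because there is no smaller relation, $H$ contains elements that change two prescribed signs (Proposition~\ref{prop:pair}), and these give everything else. We need no counting, no computation of normalizers and no simplicity criterion.

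Several ingredients come from earlier work. The examples, the sphere-by-sphere construction of their elements and the compatibility condition are Radu's. So are the use of squares to make local permutations even, of lifted $3$-cycles, and of conjugation to create two odd signs. Proposition~\ref{prop:leaf} is proved for balls in \cite[Section~2]{Radu}, following \cite[Section~3]{BM}, by means of subdirect products of simple groups. Reid \cite{Reid} has established a version of it for half-trees and general local actions, using a classification of finite permutation groups. We prove the case we need directly. The commutator in Lemma~\ref{lem:rigid} is the classical way of producing a $3$-cycle in a permutation group. Lemma~\ref{lem:orientation} is in the spirit of the construction of colorings in \cite[Proposition~3.2.2]{BM}. The use of pointwise stabilizers of half-trees goes back to Tits \cite{Tits} and also appears in \cite[Section~4]{Radu}.

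The only results we quote are Lemma~\ref{lem:BM} and textbook facts on symmetric and profinite groups.

\section{From local to global structure}\label{sec:local}

We identify subtrees with their vertex sets, paths never backtrack, and $B(v,-1)=\varnothing$. The pointwise stabilizer of $v_1,\dots,v_n$ in $H$ is $H(v_1,\dots,v_n)$. An automorphism is \textbf{supported on $X$} if it fixes every vertex outside $X$. Given three distinct branches $C_1,C_2,C_3$ at a vertex, a \textbf{$3$-cycle on $(C_1,C_2,C_3)$} is an automorphism supported on their union which maps $C_1\to C_2\to C_3\to C_1$. It need not have order~$3$.

\subsection{Two preliminary lemmas}

\begin{lemma}[{\cite[Lemma~3.1.1]{BM}}]\label{lem:BM}
A closed group $H\leq\Aut(T)$ is $2$-transitive on $\partial T$ if and only if $H(v)$ is transitive on $\partial T$ for every $v\in V$.
\end{lemma}

For $H\in\cH_T$, each $H(v)$ is thus transitive on every sphere around $v$. It follows that $H$ is transitive on each $V_t$, and then on the paths of given length whose first vertex has a given type.

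\begin{lemma}\label{lem:extend}
\begin{enumerate}[(i)]
\item Every function $V\to\F$ equals $s_g$ for some $g\in\Aut(T)^+$.
\item $A$ is transitive on the paths of given length whose first vertex has a given type.
\item If $g\in\Aut(T)^+$ and $s_g=0$ on $B(x,k)$, then $g$ agrees on $B(x,k+1)$ with an element of $A$.
\item $A$ contains a $3$-cycle on any three branches at a vertex.
\item If $d_0=d_1$, some $\nu\in\Aut(T)$ exchanges the types and satisfies $s_\nu=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend a map defined on a subtree $X$ to an automorphism, treating the vertices in order of their distance from $X$. When a vertex is treated and the images of at least two of its neighbors remain to be chosen, its sign can be prescribed at will. Take for $X$ a vertex in (i) and (v), a path in (ii) (recall that $d_t\geq 4$), and $B(x,k+1)$ in (iii). In (iv), take the union of $B(v,1)$ and the other branches at the given vertex $v$.
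\end{proof}

By these two lemmas, every closed subgroup of $\Aut(T)^+$ containing $A$ belongs to $\cH_T^+$ and locally contains the alternating group. This applies to all the groups $G(Y_0,Y_1;W)$.

\subsection{The action at a leaf}

From here to the end of Section~\ref{sec:common}, we assume that $d_0,d_1\geq 6$ and that $H\in\cH_T^+$ locally contains the alternating group. We use the following facts for $m\geq 5$ and $F\in\{\Alt(m),\Sym(m)\}$ (see \cite{DM}). The group $\Alt(m)$ is perfect and lies in every non-trivial normal subgroup of $F$. The conjugations by elements of $\Sym(m)$ form a subgroup of index at most $2$ in $\Aut(F)$.

For $U\subseteq V$, let $H[U]$ be the pointwise stabilizer in $H$ of $\bigcup_{u\in U}B(u,1)$. If $z$ is a leaf of a subtree $X$, let $\Omega_z$ be the set of neighbors of $z$ outside $X$. A group fixing $X$ pointwise is \textbf{large at $z$} if it induces at least $\Alt(\Omega_z)$ on $\Omega_z$.

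\begin{proposition}\label{prop:leaf}
Let $X$ be a finite subtree with at least two vertices, and let $z$ be a leaf of $X$. Then $H[X\setminus\{z\}]$ is large at $z$.
\end{proposition}

\begin{proof}
We use induction on $|X|$. Among the subtrees of a given size, we treat the paths last.

Suppose that $X$ is not a path, so that it has two further leaves $w_1,w_2$. The groups $K_j=H[X\setminus\{z,w_j\}]$ are large at $z$ by induction. Both are normal subgroups of the pointwise stabilizer of $X$ in $H$. Hence $[K_1,K_2]\leq K_1\cap K_2=H[X\setminus\{z\}]$, and $[K_1,K_2]$ is large at $z$ because $\Alt(\Omega_z)$ is perfect.

Now let $X$ be a path $x_0,\dots,x_n=z$. Put $K=H(x_0,x_1)$ if $n=1$, and $K=H[\{x_1,\dots,x_{n-1}\}]$ otherwise. This group is large at $x_0$ and at $z$, by hypothesis or by induction. For a vertex $w$ fixed by $K$, let $K_w$ be the kernel of the action of $K$ on $S(w,1)$. Suppose that $H[X\setminus\{z\}]=K_{x_0}$ is not large at $z$. Being normal in $K$, it then acts trivially on $\Omega_z$, so $K_{x_0}\leq K_z$. Since $K/K_z$ is non-abelian and the proper quotients of $K/K_{x_0}$ have order at most $2$, we get
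\begin{equation}\label{eq:linked}
K_{x_0}=K_{x_n}.
\end{equation}
By transitivity, \eqref{eq:linked} holds for every path of length $n$ whose first vertex has the type of $x_0$, with the group $K$ attached to that path. We derive a contradiction for each $n$.

If $n=1$, then $H[\{v\}]$ is the same for all $v\in V$, and hence trivial. So $H(x_0)$ is finite, contrary to Lemma~\ref{lem:BM}.

If $n=2$, then $K=H[\{x_1\}]$ has the same kernel on all the sets $\Omega_y=S(y,1)\setminus\{x_1\}$ with $y\in S(x_1,1)$. Let $m$ be their common size. The quotient of $K$ by this kernel is $\Alt(m)$ or $\Sym(m)$, and it has at most two inequivalent faithful actions on $m$ points. So there are distinct $y,y'$ such that $\Omega_y$ and $\Omega_{y'}$ are isomorphic $K$-sets. Then $K$ has orbits of the different sizes $m$ and $m(m-1)$ on $\Omega_y\times\Omega_{y'}$. But $K$ is normal in $H(y,y')$, which is transitive on this product by transitivity on paths of length~$4$. This is impossible.

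If $n\geq 3$, let $z'$ be a neighbor of $x_{n-1}$ outside $X$. Then $K_{z'}=K_{x_0}=K_z$, so $K_{z'}$ is not large at $z$. However, $K_{z'}=H[X'\setminus\{z\}]$ for the subtree $X'=\{x_1,\dots,x_{n-1},z,z'\}$. This subtree has the same size as $X$ and is not a path, which contradicts the first case.
\end{proof}

\begin{corollary}\label{cor:cycles}
$H$ contains a $3$-cycle on any three branches at a vertex.
\end{corollary}

\begin{proof}
Let $v$ be the vertex, $\gamma$ the corresponding $3$-cycle of $S(v,1)$, and $U$ the union of the other branches at $v$. We construct elements $g_n\in H(v)$ that induce $\gamma$ and fix $U\cap B(v,n)$ pointwise. The element $g_1$ exists by hypothesis. Given $g_n$, the element $g_n^4$ has the same two properties, and it permutes $\Omega_z$ evenly for each leaf $z\in U$ of $B(v,n)$. By Proposition~\ref{prop:leaf} with $X=B(v,n)$, each of these permutations can be undone in $H$ without moving any other vertex of $B(v,n+1)$. This gives $g_{n+1}$. Any limit point of $(g_n)$ in the compact group $H(v)$ is the required element.
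\end{proof}

\section{A common subgroup}\label{sec:common}

\subsection{Rigid alternating groups}

A group $L$ of automorphisms fixing $v$ is a \textbf{rigid alternating group at $v$} if it induces exactly $\Alt(S(v,1))$ on $S(v,1)$, and each element of $L$ that stabilizes a branch at $v$ fixes that branch pointwise.

\begin{lemma}\label{lem:rigid}
$H^{\br}$ contains a rigid alternating group at each vertex.
\end{lemma}

\begin{proof}
Let $C_1,\dots,C_d$ be the branches at the vertex. The $3$-cycles given by Corollary~\ref{cor:cycles} lie in $H^{\br}$. Take $3$-cycles $a$ on $(C_1,C_2,C_4)$ and $b$ on $(C_1,C_3,C_5)$. Their commutator $c=aba^{-1}b^{-1}$ acts by
\[
u\mapsto au\mapsto bu\mapsto u\qquad(u\in C_1)
\]
and fixes all other vertices. So $c$ is a $3$-cycle on $(C_1,C_2,C_3)$ of order $3$.

Put $h_3=1$. For $j\geq 4$, let $h_j\in H$ be a $3$-cycle that fixes $C_1\cup C_2$ pointwise and maps $C_3$ to $C_j$. Identify $C_1\cup\dots\cup C_d$ with $C_1\times\{1,\dots,d\}$ by
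\[
(u,1)=u,\qquad (u,2)=cu,\qquad (u,j)=h_jc^2u\quad(j\geq 3).
\]
Then $h_jch_j^{-1}$ acts as $\mathrm{id}\times(1\ 2\ j)$. These elements generate $\mathrm{id}\times\Alt(d)$.
\end{proof}

\subsection{An invariant orientation}

An \textbf{orientation} of $T$ assigns to each vertex $v$ an ordering of $S(v,1)$, taken up to even permutations. The coloring $i$ defines an orientation, whose stabilizer in $\Aut(T)^+$ is $A$. By Lemma~\ref{lem:extend}(i), $\Aut(T)^+$ is transitive on the set of orientations.

\begin{lemma}\label{lem:orientation}
Rigid alternating groups $L_x$ and $L_y$ at adjacent vertices $x$ and $y$ preserve a common orientation.
\end{lemma}

\begin{proof}
Orient $x$ and $y$ arbitrarily, and orient the other vertices by induction on their distance from $\{x,y\}$, as follows. Let $C_0$ be the branch at $x$ containing $y$. If $u\neq x$ is closer to $x$ than to $y$, then $u$ lies in a branch $C\neq C_0$ at $x$. Choose $l\in L_x$ with $lC=C_0$. By rigidity, $l|_C$ does not depend on this choice. The vertex $lu$ is closer to $\{x,y\}$ than $u$ is, and we pull its orientation back to $u$ by $l$. The vertices closer to $y$ are treated in the same way, using $L_y$.

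If $C$ is any branch at $x$ and $l\in L_x$ maps $C$ to $C_0$, then $l$ preserves the orientation on $C$. This holds by construction if $C\neq C_0$, and by rigidity if $C=C_0$. The restriction to $C$ of an arbitrary element of $L_x$ is one such map followed by the inverse of another, so it also preserves the orientation. Finally, $L_x$ acts evenly on $S(x,1)$. The same arguments apply to $L_y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:common}]
Choose rigid alternating groups $L_x,L_y\leq H^{\br}$ at adjacent vertices. By Lemma~\ref{lem:orientation}, we may conjugate $H$ so that both lie in $A$. The closed group $D=A\cap H^{\br}$ is transitive on the edges at $x$ and on the edges at $y$, and hence on all edges. It therefore contains a rigid alternating group $L_v$ at every vertex $v$.

Let $a\in A$. We show that for each $n\geq 1$ the coset $Da$ contains an element fixing $B(x,n)$ pointwise. For $n=1$, use the transitivity of $D$ on the vertices of the type of $x$, and then use $L_x$. An element of $A$ that fixes $B(x,n)$ pointwise permutes $\Omega_z$ evenly for each leaf $z$ of $B(x,n)$. This permutation can be undone by an element of $L_z$, which by rigidity moves no other vertex of $B(x,n+1)$. This completes the induction. Since $D$ is closed, $a\in D$.
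\end{proof}

\section{The examples and their relations}\label{sec:examples}

In this section we assume only that $d_0,d_1\geq 4$.

\subsection{Solving the equations sphere by sphere}

Fix finite sets $Y_0,Y_1$ and an element $e\in E(Y_0,Y_1)$. The signs of the elements of $\chi^{-1}(e)$ are the functions $f\colon V\to\F$ that satisfy
\begin{equation}\label{eq:system}
\sum_{u\in S_{Y_t}(w)}f(u)=e_t\qquad(Y_t\neq\varnothing,\ w\in V_{t+m_t}).
\end{equation}
Fix a vertex $x$. In the equation indexed by $(t,w)$, the vertices farthest from $x$ have type $t$ and lie at distance $d(x,w)+m_t$ from $x$. We call this distance the \textbf{depth} of the equation.

Let $t$ be the type of the vertices of $S(x,k)$. If $k<m_t$, there is no equation of depth $k$. If $k\geq m_t$, there is one for each $w\in S(x,k-m_t)$. The vertices of $S(x,k)$ that it involves are those whose path to $x$ passes through $w$. We call these subsets the \textbf{blocks} of $S(x,k)$. They partition $S(x,k)$, and each has diameter at most $2m_t$.

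\begin{lemma}\label{lem:blocks}
\begin{enumerate}[(i)]
\item A function on $B(x,k)$ that satisfies the equations \eqref{eq:system} of depth at most $k$ extends to the signs of an element of $\chi^{-1}(e)$. In particular, $\chi$ maps onto $E(Y_0,Y_1)$.
\item Let $S(x,k)$ have type $t$, with $k\geq m_t$. If $g\in G(Y_0,Y_1)$ and $s_g=0$ on $B(x,k-1)$, then $s_g$ has sum $0$ on each block of $S(x,k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Once $f$ is known on $B(x,n-1)$, the equations of depth $n$ prescribe its sum on each block of $S(x,n)$, and nothing else. This gives (ii). It also shows that $f$ can be extended one sphere at a time, so (i) follows from Lemma~\ref{lem:extend}(i).
\end{proof}

\subsection{Relations}

Let $A\leq H\leq\Aut(T)^+$. For a type $c$, let $\cR_c(H)$ be the set of finite $Y\subset\N$ such that, for each $h\in H$, the value $s_h(S_Y(v))$ is the same for all $v\in V_c$. It is closed under symmetric difference. A \textbf{relation of type $t$} is a non-empty set $Y$ that belongs to $\cR_{t+\max Y}(H)$.

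Order the finite subsets of $\N$ by the integers $\sum_{y\in Y}2^y$. Let $Y_t(H)$ be the least relation of type $t$, or $\varnothing$ if there is none. No relation of type $t$ has a smaller maximum than $Y_t(H)$.

\begin{lemma}\label{lem:test}
Let $v,v'\in V_c$ be at distance $2$. Then $Y\in\cR_c(H)$ if and only if $s_h(S_Y(v))=s_h(S_Y(v'))$ for all $h\in H(v,v')$.
\end{lemma}

\begin{proof}
The condition is clearly necessary. Assume that it holds, let $h\in H$, and let $w,w'\in V_c$ be at distance $2$. By Lemma~\ref{lem:extend}(ii), there are $a,a'\in A$ with $(av,av')=(w,w')$ and $a'ha\in H(v,v')$. By \eqref{eq:cocycle} we have $s_{a'ha}(X)=s_h(aX)$, so $s_h(S_Y(w))=s_h(S_Y(w'))$. Any two vertices of $V_c$ are joined by steps of length $2$.
\end{proof}

\subsection{Distinguishing the examples}

\begin{lemma}\label{lem:recover}
If $(Y_0,Y_1)$ is compatible and $H=G(Y_0,Y_1;W)$, then $Y_t(H)=Y_t$ for both values of $t$.
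\end{lemma}

\begin{proof}
We first show that every relation $Z$ of type $t$ satisfies
\begin{equation}\label{eq:max}
\max Z\geq m_t.
\end{equation}
Suppose that $r=\max Z+1\leq m_t$. Choose $p$ such that $S(p,r)$ has type $t$, and choose $u,u'\in S(p,r)$ in different branches at $p$. There is no equation of depth $r$ around $p$ unless $r=m_t$, in which case $S(p,r)$ is a single block. So Lemma~\ref{lem:blocks}(i) gives $g\in G(Y_0,Y_1)$ whose only non-zero signs on $B(p,r)$ are at $u$ and $u'$. Then $s_g(S_Z(v))$ equals $1$ for two neighbors $v$ of $p$ and $0$ for the others. This contradiction proves \eqref{eq:max}.

If $Y_t=\varnothing$, then \eqref{eq:max} says that there is no relation of type $t$. Otherwise $Y_t$ is one; suppose that $Z$ is a smaller one. By \eqref{eq:max}, $\max Z=m_t$. Hence $Z\triangle Y_t$ belongs to $\cR_{t+m_t}(H)$, and its maximum $y$ satisfies $y\in Y_t$ and $y<m_t$. It is a relation of type $t+m_t+y$. By \eqref{eq:max}, this type is $1-t$ and $y\geq m_{1-t}$, which contradicts compatibility.
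\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $H$ and $H'$ be the two groups, and suppose that $H'=\tau H\tau^{-1}$. Put $\varepsilon=0$ if $\tau$ preserves the types, and $\varepsilon=1$ otherwise; the latter requires $d_0=d_1$. If $h$ stabilizes a finite set $X$, then \eqref{eq:cocycle} gives
\begin{equation}\label{eq:conj}
s_{\tau h\tau^{-1}}(\tau X)=s_h(X).
\end{equation}
By Lemma~\ref{lem:test}, it follows that $\cR_{c+\varepsilon}(H')=\cR_c(H)$. Hence $Y'_{t+\varepsilon}=Y_t$ by Lemma~\ref{lem:recover}.

Fix adjacent vertices $x,y$. Since $H=A\cdot H(x,y)$ and $\chi$ is surjective, $W=\chi(H(x,y))$. Likewise $W'=\chi'(H'(\tau x,\tau y))$, where $\chi'$ is the homomorphism attached to $(Y_0',Y_1')$. Each $\chi_t$ can be computed with spheres around $x$ or around $y$. So \eqref{eq:conj} gives $\chi'_{t+\varepsilon}(\tau h\tau^{-1})=\chi_t(h)$ for $h\in H(x,y)$. Thus $W'=W$ if $\varepsilon=0$, and $W'=\overline W$ if $\varepsilon=1$.

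Conversely, if $d_0=d_1$, the element $\nu$ of Lemma~\ref{lem:extend}(v) conjugates $G(Y_0,Y_1;W)$ to $G(Y_1,Y_0;\overline W)$.
\end{proof}

\section{The classification}\label{sec:classification}

Until the end of the proof of Theorem~\ref{thm:over}, we assume that $d_0,d_1\geq 5$ and that $H\leq\Aut(T)^+$ is closed with $A\leq H^{\br}$. We set $Y_t=Y_t(H)$, and we define $m_t$, $\chi$ and the blocks with respect to this pair.

\subsection{The least relations}

By definition, $H\leq G^*(Y_0,Y_1)$. If $h\in H$ fixes a branch pointwise, then $\chi(h)=0$, as we see by computing it with spheres deep inside that branch. Therefore
\begin{equation}\label{eq:upper}
H^{\br}\leq G(Y_0,Y_1).
\end{equation}

\begin{lemma}\label{lem:compatible}
The pair $(Y_0,Y_1)$ is compatible.
\end{lemma}

\begin{proof}
Suppose that $y\in Y_t$ satisfies $y\geq m_{1-t}$ and $y\not\equiv m_t\bmod 2$. For $v\in V_{t+m_t}$, the sphere $S(v,y)$ has type $1-t$. Add, modulo $2$, the indicator functions of the sets $S_{Y_{1-t}}(w)$ for $w\in S(v,y-m_{1-t})$. By symmetry, the result is the indicator function of $S_Z(v)$ for a set $Z$ that does not depend on $v$. We have $\max Z=y$, since the blocks partition $S(v,y)$. For $h\in H$, the value
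\[
s_h(S_Z(v))=|S(v,y-m_{1-t})|\cdot\chi_{1-t}(h)
\]
does not depend on $v$ either. So $Z\in\cR_{t+m_t}(H)$. As $y<m_t$, the set $Y_t\triangle Z$ is a relation of type $t$ smaller than $Y_t$, a contradiction.
\end{proof}

\subsection{Changing two signs}

Let $C$ be a branch at $p$. Its \textbf{$n$-th level} is $C^n=C\cap S(p,n+1)$, and the \textbf{profile} of $g$ on $C$ is the formal series
\[
P_C(g)=\sum_{n\geq 0}s_g(C^n)\,q^n\in\F[[q]].
\]
By \eqref{eq:cocycle}, we have $P_C(gh)=P_{hC}(g)+P_C(h)$.

\begin{proposition}\label{prop:pair}
Let $u,u'\in V_t$ be at distance $2r$, where $1\leq r\leq m_t$. Let $p$ be their midpoint, and let $C,C'$ be the branches at $p$ containing them. There exists $g\in H$ such that:
\begin{enumerate}[(a)]
\item $g$ is supported on $C\cup C'$ and stabilizes each of $C$ and $C'$;
\item the only non-zero signs of $g$ on $B(p,r)$ are at $u$ and $u'$;
\item $P_C(g)=P_{C'}(g)$.
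\end{enumerate}
\end{proposition}

We explain how this is used before proving it. By (a), the element $g$ lies in $H^{\br}$, and its signs vanish outside $C\cup C'$. Given $h\in\Aut(T)^+$, to \textbf{flip} the pair $\{u,u'\}$ is to replace $h$ by $gh$, where $g$ is provided by the proposition for the pair $\{hu,hu'\}$. By \eqref{eq:cocycle}, this adds $s_g\circ h$ to $s_h$. So the flip changes no sign outside $C\cup C'$, and on $B(p,r)$ it changes only those at $u$ and $u'$.

Suppose in addition that $u,u'\in S(x,k)$. Then $C$ and $C'$ point away from $x$, and we obtain the following.
\begin{enumerate}[(F1)]
\item On $B(x,k)$, the flip changes only the signs at $u$ and $u'$.
\item If $u$ and $u'$ lie in the same branch $D$ at $x$, then $g$ is supported on $hD$, and the flip changes no sign outside $D$. By (c), it leaves $P_D(h)$ unchanged.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:pair}]
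We use induction on $r$, for both types at once. Number the branches at $p$ as $C_1,\dots,C_d$, with $C_1=C$ and $C_4=C'$. Let $v_j$ be the neighbor of $p$ in $C_j$. All congruences below are modulo $q^r$.

\medskip\noindent\emph{Step 1: some $h\in H(v_1,v_2)$ satisfies $P_{C_1}(h)+P_{C_2}(h)\equiv q^{r-1}$.}

The symmetric difference of $S(v_1,n)$ and $S(v_2,n)$ consists of the levels $n$ and $n-2$ of $C_1$ and $C_2$, negative levels being empty. Hence
\[
\Phi(h):=\sum_{n\geq 0}\bigl(s_h(S(v_1,n))+s_h(S(v_2,n))\bigr)q^n=(1+q^2)\bigl(P_{C_1}(h)+P_{C_2}(h)\bigr).
\]
The map $\Phi$ is a homomorphism on $H(v_1,v_2)$, so its image in $\F[[q]]/(q^r)$ is a vector subspace. Suppose that this subspace does not contain $q^{r-1}$. Then some linear form vanishes on it but not on $q^{r-1}$. This form is the sum of the coefficients indexed by a set $Y$ with $\max Y=r-1$. Since $v_1$ has type $t+r-1$, Lemma~\ref{lem:test} shows that $Y$ is a relation of type $t$. This is impossible, as $r-1<m_t$. So $\Phi(h)\equiv q^{r-1}$ for some $h$, and dividing by $1+q^2$ gives the claim.

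\medskip\noindent\emph{Step 2: some $g\in H$ satisfies (a) and $P_C(g)=P_{C'}(g)\equiv q^{r-1}$.}

Multiplying $h$ on the left by an element of $A$ does not change its signs. As $d\geq 5$, we may thus assume by Lemma~\ref{lem:extend}(iv) that $h$ also fixes $v_3$. Let $a\in A$ be a $3$-cycle on $(C_1,C_2,C_3)$, and put $g_1=h^{-1}a^{-1}ha$. Then $g_1$ is supported on $C_1\cup C_2\cup C_3$, it stabilizes each of these branches, and
\[
P_{C_1}(g_1)=P_{C_1}(h)+P_{C_2}(h)\equiv q^{r-1}.
\]
Let $b\in A$ be a $3$-cycle on $(C_4,C_1,C_5)$, and put $g=g_1^{-1}b^{-1}g_1b$. This element acts as $g_1^{-1}$ on $C_1$, as $b^{-1}g_1b$ on $C_4$, and trivially elsewhere. Its profiles on $C_1$ and on $C_4$ both equal $P_{C_1}(g_1)$.

\medskip\noindent\emph{Step 3: correcting the signs.}

Let $\delta$ be the indicator function of $\{u,u'\}$. For $n=0,\dots,r-1$ in turn, we modify $g$ so that $s_g=\delta$ on $B(p,n+1)$, while keeping the properties of Step~2. At the start of stage $n$ we have $s_g=0$ on $B(p,n)$; for $n=0$ this follows from (a).

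Let $\Delta$ be the set of vertices of $C^n$ at which $s_g\neq\delta$. Its size is even, because $P_C(g)\equiv q^{r-1}$. Let $t'$ be the type of $C^n$.
\begin{itemize}
\item If $n\leq m_{t'}$, split $\Delta$ into pairs arbitrarily. The diameter of $C^n$ is at most $2n$.
\item If $n>m_{t'}$, then $n\neq r-1$, since $r-1<m_t$. So $\delta=0$ on $C^n$, and $C^n$ is a union of blocks of $S(p,n+1)$. By \eqref{eq:upper} and Lemma~\ref{lem:blocks}(ii), each block contains an even number of vertices of $\Delta$. Split $\Delta$ into pairs within the blocks.
\end{itemize}
In both cases, each pair is at distance $2\rho$ with $\rho\leq m_{t'}$ and $\rho\leq n<r$. By the induction hypothesis we can flip all these pairs. (When $r=1$, the set $\Delta$ is empty.) By (F1) and (F2) with $x=p$, this corrects the signs on $C^n$, changes no other sign on $B(p,n+1)$, and keeps the properties of Step~2. Doing the same in $C'$ completes stage $n$. After stage $r-1$, property (b) holds.
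\end{proof}

\subsection{The classification theorem}

\begin{proof}[Proof of Theorem~\ref{thm:over}]
Fix $g\in G(Y_0,Y_1)$ and a vertex $x$. We show by induction on $k$ that the coset $H^{\br}g$ contains an element whose signs vanish on $B(x,k)$. By \eqref{eq:upper}, this coset lies in $G(Y_0,Y_1)$, so we may assume that $s_g=0$ on $B(x,k-1)$. Let $t$ be the type of $S(x,k)$, and let $\Delta$ be the set of vertices of $S(x,k)$ at which $s_g=1$.

If $k\geq m_t$, then $\Delta$ splits into pairs within blocks, by Lemma~\ref{lem:blocks}(ii). We flip these pairs and conclude by (F1).

If $k<m_t$, we treat each $u\in\Delta$ separately. Choose a neighbor $p$ of $x$ with $d(p,u)=k+1$, and choose $u'\in S(p,k+1)$ in a branch at $p$ not containing $x$. Then $d(u,u')=2(k+1)\leq 2m_t$. The ball $B(x,k)$ lies in $B(p,k+1)$ and does not contain $u'$. So on $B(x,k)$, flipping $\{u,u'\}$ changes only the sign at $u$. This completes the induction.

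By Lemma~\ref{lem:extend}(iii) and the inclusion $A\leq H^{\br}$, the element $g$ agrees on every ball around $x$ with an element of $H^{\br}$. Since $H^{\br}$ is closed, $g\in H^{\br}$. Together with \eqref{eq:upper}, this gives
\[
H^{\br}=\ker\chi\leq H\leq G^*(Y_0,Y_1).
\]
Thus $H=G(Y_0,Y_1;W)$ with $W=\chi(H)$. The pair is compatible by Lemma~\ref{lem:compatible}.
\end{proof}

It remains to identify $H^{\br}$ with $H^{(\infty)}$.

\begin{lemma}\label{lem:residual}
If $H\in\cH_T$ and $H^{\br}$ has finite index in $H$, then $H^{(\infty)}=H^{\br}$.
\end{lemma}

\begin{proof}
Clearly $H^{(\infty)}\leq H^{\br}$. If $N$ is a closed cocompact normal subgroup of $H$, then $H/N$ is profinite, so $N$ is an intersection of open normal subgroups of $H$. It thus suffices to show that every open normal subgroup $M$ contains $H^{\br}$. The group $M$ contains the pointwise stabilizer in $H$ of some finite set $X$. Since $H\cap\Aut(T)^+$ is edge-transitive, every branch has an $H$-translate containing $X$. So each element of $H$ that fixes a branch pointwise has a conjugate in $M$, and hence lies in $M$. As $M$ is closed, $H^{\br}\leq M$.
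\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
By Theorems~\ref{thm:common} and~\ref{thm:over}, after conjugation we have $H=G(Y_0,Y_1;W)$ and $H^{\br}=G(Y_0,Y_1)$, with $(Y_0,Y_1)$ compatible. Then $[H:H^{\br}]=|W|\in\{1,2,4\}$, and $H^{(\infty)}=H^{\br}$ by Lemma~\ref{lem:residual}.
\end{proof}

\subsection{Proof of the corollary}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The subgroup $H^+=H\cap\Aut(T)^+$ has index $2$ in $H$ and has the same vertex stabilizers. By Lemma~\ref{lem:BM}, Theorems~\ref{thm:common} and~\ref{thm:over} apply to it. After conjugation, $H^{\br}=(H^+)^{\br}=G(Y_0,Y_1)$ for a compatible pair, and this group has index $2$, $4$ or $8$ in $H$. It equals $H^{(\infty)}$ by Lemma~\ref{lem:residual}. It is normalized by an element that exchanges the types, so the proof of Theorem~\ref{thm:main}(i), with $\varepsilon=1$, gives $Y_0=Y_1$.
\end{proof}

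\end{document}
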